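\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2}\par\nopagebreak\smallskip}

\journal{}

\begin{document}

\begin{frontmatter}

\title{The Optimal Form of Gross's Theorem for Quantum Dynamical Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much entropy decay and hypercontractivity a logarithmic Sobolev inequality guarantees for finite-dimensional quantum dynamics. For every 2-positive trace-preserving semigroup with a full-rank fixed point, the conclusions known for non-reversible Markov chains hold without loss and without any regularity assumption. In particular, the modified and the usual log-Sobolev constant satisfy $\alpha_1\geq\alpha_2/2$, whereas no state-by-state comparison of Dirichlet forms can give a factor above $\pi/8$. The conclusions known for reversible chains, on the other hand, fail under KMS detailed balance: the infimum of $\alpha_1/\alpha_2$ is $\pi/4$, and Gross's hypercontractive time is too short for every pair of exponents. In both classes we find the optimal time for all $1<p<q<\infty$.
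\end{abstract}

\begin{keyword}
2-positivity \sep Quantum dynamical semigroup \sep logarithmic Sobolev inequality \sep hypercontractivity \sep detailed balance
\MSC[2020] 15A45 \sep 47D07 \sep 81P47 \sep 81S22
\end{keyword}

\end{frontmatter}

\section{Introduction}

Logarithmic Sobolev inequalities give some of the strongest known bounds on the time a dissipative system needs to equilibrate. They owe this to a theorem of Gross \cite{Gross75}, by which one inequality for a quadratic form controls the evolution in all $L_p$-norms. For a finite Markov chain $(P_t)_{t\geq0}$ with log-Sobolev constant $\alpha_2$ one has \cite{DSC96}
\begin{equation}\label{eq:intro_gen}
\alpha_1\geq\tfrac12\alpha_2\,,\qquad \|P_t\|_{2\to q}\leq1\quad\text{if }\ \alpha_2t\geq\tfrac12\log(q-1)\,,
\end{equation}
where $q\geq2$ and $4\alpha_1$ is the decay rate of the relative entropy. For reversible chains this improves to
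\begin{equation}\label{eq:intro_rev}
\alpha_1\geq\alpha_2\,,\qquad \|P_t\|_{2\to q}\leq1\quad\text{if }\ \alpha_2t\geq\tfrac14\log(q-1)\,.
\end{equation}

The question whether these statements hold for quantum dynamics goes back to Olkiewicz and Zegarlinski \cite{OZ99}. They extended Gross's theorem under an extra hypothesis, \textit{$L_p$-regularity}, which compares the $L_p$ and $L_2$ Dirichlet forms of each single state. Kastoryano and Temme \cite[Sec.~III]{KT13} derived \eqref{eq:intro_gen} from a weak form and \eqref{eq:intro_rev} from a strong form of this hypothesis. They conjectured that the former holds for all primitive generators, and the latter for all primitive generators which are reversible in the Kubo--Martin--Schwinger (KMS) sense. Strong regularity was later proved under the more restrictive GNS detailed balance condition \cite{Bardet17,BDR20}, which in general excludes the Gibbs samplers for non-commuting Hamiltonians \cite{CKG23}.

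There has been much recent activity beyond the GNS case. Primitive KMS-reversible semigroups are now known to satisfy entropy decay and hypercontractive bounds with constants that depend on further data of the model \cite{LWW26,WW26}. Hypercontractivity implies entropy decay without regularity \cite{GW26}, and for Gibbs samplers one can pass to entropy decay through tensor powers \cite{CDL26}. Closest to our work, Wang \cite{Wang26} determined the sharp universal constants in the $L_p$-regularity inequalities for positive inputs. These constants are smaller than the conjectured ones (cf.~\ref{app_a}), so regularity cannot deliver \eqref{eq:intro_gen} or \eqref{eq:intro_rev}. But this does not decide the two statements themselves, because a state on which the Dirichlet forms compare badly may be far from extremal for the log-Sobolev inequality.

Here we decide both. We show in Theorem~\ref{thm_main} that \eqref{eq:intro_gen} is \textit{true} for all 2-positive trace-preserving semigroups with a full-rank fixed point, even with $\log(q/2)$ in place of $\log(q-1)$. We show in Theorem~\ref{thm_opt} that \eqref{eq:intro_rev} is \textit{false} for KMS-reversible quantum dynamics, and that its best possible substitute is
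\begin{equation}\label{eq:intro_new}
\alpha_1\geq\frac\pi4\alpha_2\,,\qquad \|P_t\|_{2\to q}\leq1\quad\text{if }\ \alpha_2t\geq\frac1\pi\log\cot\frac{\pi}{2q}\,.
\end{equation}
More generally, we obtain the optimal time from $L_p$ to $L_q$ for all $1<p<q<\infty$ in both classes. The validity of \eqref{eq:intro_new} follows from the sharp state-by-state comparison, so the credit for that part belongs to \cite{Wang26}; we include a short proof for completeness. To our knowledge, the non-reversible part of Theorem~\ref{thm_main} and the optimality in Theorem~\ref{thm_opt} are new.

Our method comes from a different subject. In order to bound the eigenvalues of 2-positive maps, vom Ende, Chru\'sci\'nski, Kimura, and Muratore-Ginanneschi \cite{ECKM26} pass to a classical transition matrix in a well-chosen eigenbasis, and use a $2\times2$ positivity test to dominate the remaining matrix elements by transition probabilities. We apply their test to \textit{two} bases, obtained by rotating the eigenbasis of a state forwards and backwards with the modular group of the fixed point. This compares Dirichlet forms along a whole orbit of states, on which the relative entropy is constant, and thereby avoids the loss incurred by looking at one state at a time. Some remaining questions are collected in Section~\ref{sec_outlook}.

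\section{Main Results}\label{sec:main}

We begin with the setting. We write $\|\cdot\|_p$ for the Schatten norms, $\Re A:=\frac12(A+A^\dagger)$ for the Hermitian part of a matrix, and $\Psi^\dagger$ for the Hilbert--Schmidt adjoint of a linear map $\Psi$ on $\mathbb C^{d\times d}$, $d\geq2$. Such a map is \textit{2-positive} if ${\rm id}_2\otimes\Psi$ is positive. By a \textit{generator} we mean a linear map $L$ such that $e^{tL}$ is 2-positive and trace-preserving for all $t\geq0$, together with a state $\omega>0$ such that $L(\omega)=0$. It is \textit{primitive} if $e^{tL}(\rho)\to\omega$ for all states $\rho$. For $z\in\mathbb C$ put
$$
\Gamma^z(X):=\omega^{z/2}X\omega^{z/2}\,,\qquad \Psi_z:=\Gamma^{-z}\circ\Psi\circ\Gamma^z\,.
$$
As in \cite{ECKM26}, the adjoint $L^\#:=\Gamma\circ L^\dagger\circ\Gamma^{-1}$ is again a generator with fixed point $\omega$. For real $x$ it satisfies
\begin{equation}\label{eq:adjoint}
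(L_x)^\dagger=(L^\#)_{1-x}\,.
\end{equation}
We call $L$ \textit{reversible} (in the KMS sense) if $L^\#=L$, or equivalently if $L_{1/2}$ is self-adjoint.

Exponents $p,q$ will always be paired with the numbers
$$
x:=1-\frac1p=\frac1{p'}\,,\qquad y:=1-\frac1q=\frac1{q'}\,.
$$
The weighted norms are $\|X\|_{p,\omega}:=\|\Gamma^{1/p}(X)\|_p$, and densities relative to $\omega$ evolve under the unital semigroup $P_t:=\Gamma^{-1}\circ e^{tL}\circ\Gamma$. Its norm between the weighted spaces is
\begin{equation}\label{eq:norm}
\|P_t\|_{p\to q}=\sup_{Y\neq0}\frac{\|(\Gamma^{-y}\circ e^{tL}\circ\Gamma^x)(Y)\|_q}{\|Y\|_p}\,.
\end{equation}

All Dirichlet forms of a state $\rho>0$ are encoded in the entire function
\begin{equation}\label{eq:h}
h_\rho(z):=-\tr\big(\rho^zL_z(\rho^{1-z})\big)\,,
\end{equation}
a version of the trace functional used in \cite{OZ99,KT13}. It is real on $\mathbb R$. It is bounded on the strip $\Sigma:=\{z:0\leq\Re z\leq1\}$, being a finite linear combination of functions $e^{az}$ with $a\in\mathbb R$. Trace preservation and $L(\omega)=0$ give $h_\rho(0)=h_\rho(1)=0$, and
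$$
h_\rho'(0)=-\tr\big(L(\rho)(\log\rho-\log\omega)\big)
$$
is the entropy production. With $D(\rho\|\omega):=\tr(\rho(\log\rho-\log\omega))$, the \textit{log-Sobolev constants} of $(P_t)_{t\geq 0}$ are
\begin{equation}\label{eq:alpha}
\alpha_p:=\inf_{\rho}\frac{h_\rho(x)}{4x(1-x)D(\rho\|\omega)}\quad(1<p<\infty)\,,\qquad
\alpha_1:=\inf_\rho\frac{h_\rho'(0)}{4D(\rho\|\omega)}\,,
\end{equation}
where $\rho\neq\omega$ runs through the full-rank states. These are the usual constants, written in the variable $\rho\propto(\Gamma^{1/p}(X))^p$ and normalized as in \cite{BDR20}; those of \cite{KT13} are twice as large. In particular, $D(e^{tL}(\rho)\|\omega)\leq e^{-4\alpha_1t}D(\rho\|\omega)$.

\begin{thm}\label{thm_main}
Let $L$ be a generator and put $c(u):=2\min\{u,1-u\}$. Then
\begin{equation}\label{eq:main1}
\alpha_p\geq\frac{c(x)}{4x(1-x)}\,\alpha_2\qquad\text{for all }1\leq p<\infty\,,
\end{equation}
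where for $p=1$ the factor is read as its limit $c'(0)/4$. Moreover, for all $1<p\leq q<\infty$ and $t\geq0$,
\begin{equation}\label{eq:main2}
\|P_t\|_{p\to q}\leq1\qquad\text{if}\qquad\alpha_2t\geq\tau(p,q):=\int_x^y\frac{du}{c(u)}\,.
\end{equation}
If $L$ is reversible, the same holds with $c(u):=\sin(\pi u)$.
\end{thm}

We add some comments on this statement.

\begin{remark}\label{rem_main}
\begin{itemize}
\item[(i)] For general generators, \eqref{eq:main1} reads $\alpha_p\geq\frac12\min\{p,p'\}\,\alpha_2$, and
$$
\tau(p,q)=\begin{cases}
\frac12\log(p'/q')&\text{if }q\leq2\,,\\
\frac12\log(p'q/4)&\text{if }p\leq2\leq q\,,\\
\frac12\log(q/p)&\text{if }2\leq p\,.
\end{cases}
$$
This contains \eqref{eq:intro_gen}, and it removes the regularity hypothesis from the bound $\alpha_2\leq2\alpha_p$ of \cite[Prop.~13]{KT13}. For reversible generators,
$$
\tau(p,q)=\frac1\pi\log\frac{\tan(\pi/(2p))}{\tan(\pi/(2q))}\,.
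$$
\item[(ii)] For general generators, a state-by-state comparison yields at best $c(u)=\tan(\frac\pi2\min\{u,1-u\})$, see Example~\ref{ex_state} (\ref{app_a}). This is strictly worse for every $p\neq2$. At $p=1$ it gives the factor $\pi/8$ instead of $1/2$.
\item[(iii)] Gross's converse holds as usual. If \eqref{eq:main2} is true for $p=2$ and all $q$ with a number $a\geq 0$ in place of $\alpha_2$, then $\alpha_2\geq a$. This follows from \eqref{eq:gross} below at time zero, since $c(\frac12)=1$.
\item[(iv)] By \eqref{eq:adjoint}, the Heisenberg semigroup $e^{tL^\dagger}$ is the semigroup $P_t$ of $L^\#$, and $L^\#$ has the same $\alpha_2$ as $L$. So our theorems hold verbatim in the Heisenberg picture.
\end{itemize}
\end{remark}

Our second result says that nothing in Theorem~\ref{thm_main} can be improved, for any exponents, even for completely positive dynamics.

\begin{thm}\label{thm_opt}
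Let $\mathcal C$ be the class of all primitive generators of completely positive semigroups with $\alpha_2=1$, in any finite dimension, and let $c(u)=2\min\{u,1-u\}$. Then
\begin{equation}\label{eq:opt1}
\inf_{L\in\mathcal C}\alpha_p=\frac{c(x)}{4x(1-x)}\qquad\text{for all }1\leq p<\infty\,,
\end{equation}
and for all $1<p<q<\infty$,
\begin{equation}\label{eq:opt2}
\sup_{L\in\mathcal C}\|P_t\|_{p\to q}=\infty\qquad\text{if}\qquad0\leq t<\tau(p,q)\,.
\end{equation}
The same holds for the reversible members of $\mathcal C$ with $c(u)=\sin(\pi u)$.
\end{thm}

Thus the worst-case norm drops from $\infty$ to $1$ exactly at time $\tau(p,q)$. The product formula for $\cos(\pi(u-\frac12))$ shows that $\sin(\pi u)<4u(1-u)$ on $(0,1)\setminus\{\frac12\}$. Hence for every $p\neq2$ there is a reversible Lindblad generator with $\alpha_p<\alpha_2$. For the same reason, the optimal reversible time exceeds Gross's time
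$$
\int_x^y\frac{du}{4u(1-u)}=\frac14\log\frac{q-1}{p-1}
$$
for every $p<q$. In particular, both parts of \eqref{eq:intro_rev} fail.

\subsection{Proof of Theorem~\ref{thm_main}}

Following \cite{ECKM26}, we associate with a map $\Psi$ and an orthonormal basis $G=\{e_j\}_{j=1}^d$ the transition matrix $T_G(\Psi)_{jk}:=\langle e_j|\Psi(|e_k\rangle\langle e_k|)|e_j\rangle$. If $\rho=\sum_j\lambda_j|e_j\rangle\langle e_j|>0$, then for every map $\Phi$
\begin{equation}\label{eq:F}
\tr\big(\rho^z\Phi_z(\rho^{1-z})\big)=\sum_{j,k=1}^d\lambda_j^z\lambda_k^{1-z}\,T_G(\Phi_z)_{jk}\,.
\end{equation}
For non-real $z$ the map $\Phi_z$ need not be positive, and its transition matrix has complex entries. The next lemma dominates them by the entries of two non-negative transition matrices. For $s\in\mathbb R$ we write
$$
G_s:=\{\omega^{is/2}e_j\}_{j=1}^d\,,\qquad\rho_s:=\omega^{is/2}\rho\,\omega^{-is/2}\,.
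$$

\begin{lemma}\label{lemma_TG}
For every 2-positive map $\Phi$, every orthonormal basis $G$, and all $x,s\in\mathbb R$,
\begin{equation}\label{eq:TG}
\big|T_G(\Phi_{x+is})_{jk}\big|\leq\tfrac12\big(T_{G_s}(\Phi_x)_{jk}+T_{G_{-s}}(\Phi_x)_{jk}\big)\,.
\end{equation}
Consequently, every generator and every state $\rho>0$ satisfy
\begin{equation}\label{eq:key}
\Re h_\rho(x+is)\geq\tfrac12\big(h_{\rho_s}(x)+h_{\rho_{-s}}(x)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
We adapt the proof of \cite[Lemma~1]{ECKM26}. Let $e_j^\pm:=\omega^{\pm is/2}e_j$. The map $\Phi_x$ is 2-positive, because $\Gamma^{\pm x}$ are completely positive. Apply ${\rm id}_2\otimes\Phi_x$ to $|v\rangle\langle v|$ with $v:=|0\rangle\otimes e_k^++|1\rangle\otimes e_k^-$, and compress the result to the span of $|0\rangle\otimes e_j^+$ and $|1\rangle\otimes e_j^-$. This gives
$$
\begin{pmatrix}T_{G_s}(\Phi_x)_{jk}&w\\\overline w&T_{G_{-s}}(\Phi_x)_{jk}\end{pmatrix}\geq0\,,\qquad
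w:=\langle e_j^+|\Phi_x(|e_k^+\rangle\langle e_k^-|)|e_j^-\rangle\,.
$$
Now $\Gamma^{is}(|e_k\rangle\langle e_k|)=|e_k^+\rangle\langle e_k^-|$ and $\langle e_j|\Gamma^{-is}(Y)|e_j\rangle=\langle e_j^+|Y|e_j^-\rangle$. Hence $w=T_G(\Phi_{x+is})_{jk}$, and \eqref{eq:TG} follows.

If $G$ is an eigenbasis of $\rho$, then $G_{\pm s}$ is an eigenbasis of $\rho_{\pm s}$ with the same eigenvalues. So \eqref{eq:F} and \eqref{eq:TG} yield, for $z=x+is$,
$$
\Re\tr\big(\rho^z\Phi_z(\rho^{1-z})\big)\leq\frac12\sum_\pm\tr\big(\rho_{\pm s}^x\Phi_x(\rho_{\pm s}^{1-x})\big)\,.
$$
Take $\Phi=e^{tL}$. Both sides equal $1$ at $t=0$, and comparing their right derivatives there gives \eqref{eq:key}.
\end{proof}

The rotations in \eqref{eq:key} change the Dirichlet forms, but they do not change the relative entropy: $D(\rho_s\|\omega)=D(\rho\|\omega)$. We may therefore minimize over them at no cost, which leads to the function
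$$
m_\rho(x):=\inf_{s\in\mathbb R}h_{\rho_s}(x)\,.
$$
It is finite because the unitary orbit of $\rho$ is compact.

\begin{proof}[Proof of Thm.~\ref{thm_main}]
We first prove \eqref{eq:main1} in the two cases and then integrate it.

\step{1}{$m_\rho$ is concave on $[0,1]$, and \eqref{eq:main1} holds for all generators.}
Let $0\leq x_0<x_1\leq1$ and $s\in\mathbb R$. By \eqref{eq:key} applied to $\rho_s$, we have $\Re h_{\rho_s}\geq m_\rho(x_k)$ on the line $\Re z=x_k$ for $k=0,1$. Hadamard's three-lines theorem for the bounded function $\exp(-h_{\rho_s})$ gives
$$
h_{\rho_s}\big((1-\vartheta)x_0+\vartheta x_1\big)\geq(1-\vartheta)m_\rho(x_0)+\vartheta m_\rho(x_1)\qquad(0\leq\vartheta\leq1)\,.
$$
Taking the infimum over $s$ proves concavity. Since $m_\rho(0)=m_\rho(1)=0$, we get $m_\rho\geq0$ on $[0,1]$, and so by \eqref{eq:key}
\begin{equation}\label{eq:pos}
\Re h_\rho\geq0\quad\text{on }\Sigma\,.
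\end{equation}
The definition of $\alpha_2$, applied to each $\rho_s$, gives $m_\rho(\frac12)\geq\alpha_2D(\rho\|\omega)$. Using concavity once more,
$$
h_\rho(x)\geq m_\rho(x)\geq2\min\{x,1-x\}\,m_\rho(\tfrac12)\geq c(x)\,\alpha_2D(\rho\|\omega)\,.
$$
This is \eqref{eq:main1} for $p>1$. For $p=1$, divide by $x$ and let $x\to0$ with $\rho$ fixed.

\step{2}{For reversible generators, \eqref{eq:main1} holds with $c(u)=\sin(\pi u)$.}
By \eqref{eq:adjoint} we have $h_\rho(z)=h_\rho(1-z)$ for real $z$, and hence for all $z$. The map $\zeta=\tan(\frac\pi2(\frac12-z))$ sends the interior of $\Sigma$ conformally onto the unit disc, and it turns $z\mapsto1-z$ into $\zeta\mapsto-\zeta$. Thus $h_\rho(z)=k(\zeta^2)$ for a holomorphic function $k$ on the disc, with $\Re k\geq0$ by \eqref{eq:pos}. For $z=x\in(0,1)$, Harnack's inequality gives the state-by-state bound (cf.~\cite{Wang26})
\begin{equation}\label{eq:harnack}
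h_\rho(x)\geq\frac{1-\zeta^2}{1+\zeta^2}\,k(0)=\sin(\pi x)\,h_\rho(\tfrac12)\,.
\end{equation}
We conclude as in Step~1.

\step{3}{\eqref{eq:main1} implies \eqref{eq:main2}.}
This is Gross's argument in the form of \cite{OZ99,KT13}. We may assume $t>0$. Put $a:=\tau(p,q)/t\in[0,\alpha_2]$, and let $\xi$ solve $\dot\xi=a\,c(\xi)$ with $\xi(0)=x$, so that $\xi(t)=y$. Given $Y_0>0$, define for $s\in[0,t]$
$$
Y:=(\Gamma^{-\xi(s)}\circ e^{sL}\circ\Gamma^x)(Y_0)\,,\qquad r:=\frac1{1-\xi(s)}\,,\qquad\rho:=\frac{Y^r}{\tr(Y^r)}\,.
$$
Here $Y>0$, because $\Gamma^x(Y_0)$ dominates a positive multiple of the fixed point $\omega$. From $\dot Y=L_\xi(Y)-\frac12\dot\xi\,((\log\omega)Y+Y\log\omega)$ and $\dot r/r^2=\dot\xi$ we obtain
\begin{equation}\label{eq:gross}
\frac{d}{ds}\log\|Y\|_r=\dot\xi\tr(\rho\log\rho)+\frac{\tr(Y^{r-1}\dot Y)}{\tr(Y^r)}=\dot\xi\,D(\rho\|\omega)-h_\rho(\xi)\,.
\end{equation}
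By \eqref{eq:main1} this is non-positive. Hence $\Psi:=\Gamma^{-y}\circ e^{tL}\circ\Gamma^x$ satisfies $\|\Psi(Y_0)\|_q\leq\|Y_0\|_p$ for $Y_0>0$, and by continuity for $Y_0\geq0$.

An arbitrary matrix $X$ is handled as in \cite{Watrous05,Audenaert09}. Applying ${\rm id}_2\otimes\Psi$ to $\big(\begin{smallmatrix}|X^\dagger|&X\\X^\dagger&|X|\end{smallmatrix}\big)\geq0$ shows that $\Psi(X)=\Psi(|X^\dagger|)^{1/2}\,V\,\Psi(|X|)^{1/2}$ for some contraction $V$. H\"older's inequality now gives $\|\Psi(X)\|_q\leq\|X\|_p$, which by \eqref{eq:norm} is the claim.
\end{proof}

\begin{remark}
Step~1 compares any two of the constants \eqref{eq:alpha}. Indeed, $m_\rho(x)/x$ is non-increasing and $m_\rho(x)/(1-x)$ is non-decreasing. So for every generator, $\alpha_p/p$ is non-increasing and $\alpha_p/p'$ is non-decreasing in $p$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm_opt}}

The proof above used little about $h_\rho$ apart from its being holomorphic with non-negative real part. We now go in the opposite direction: starting from such a function $g$, we build a Lindblad generator and a family of states with $h_\rho\approx g\,D(\rho\|\omega)$. The states are broad wave packets on a long ladder of energy levels. Along the path used in Step~3 above these packets are merely dilated, so that the estimate stays sharp for the whole duration.

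Fix $\beta>0$. A \textit{symbol} is a function $g$ which is holomorphic on an open vertical strip containing $\Sigma$, has period $2\pi i/\beta$, is real on $[0,1]$, and satisfies $\Re g\geq0$ on $\Sigma$. Its Laurent expansion
$$
g(z)=\sum_{l\in\mathbb Z}\hat g_le^{\beta lz}
$$
has real coefficients, and $\sum_l(1+l^2)|\hat g_l|e^{\beta lx}$ is bounded for $x\in[0,1]$.

Fix also an integer $R\geq2$. For $n\in\mathbb N$, the \textit{ladder} $\mathcal K$ is the Hilbert space with orthonormal basis $\{|j\rangle:n\leq j\leq Rn\}$. On it we define, for $x\in[0,1]$,
$$
H:=\sum_j2\beta j\,|j\rangle\langle j|\,,\qquad
A_x^g:=\sum_{j,k}2\beta\sqrt{jk}\;\hat g_{j-k}\,e^{\beta(j-k)x}\,|j\rangle\langle k|\,.
$$
Note that $A_x^g=e^{xH/2}A_0^ge^{-xH/2}$. For a real function $f\in C_c^\infty((1,R))$ let
$$
[f]:=n^{-1/2}\sum_jf(j/n)|j\rangle\,,\qquad(\mathcal Df)(u):=uf'(u)+\tfrac12f(u)\,.
$$
From now on, asymptotic notation refers to $n\to\infty$ with all other data fixed. We have $H[f]=2\beta n[uf]$ and, as a Riemann sum, $\langle[f_1],[f_2]\rangle=\int f_1f_2+O(1/n)$.

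\begin{lemma}\label{lemma_ladder}
Every symbol $g$ satisfies $\|A_x^g\|_\infty=O(n)$, as well as
\begin{gather}
\Re A_x^g\geq\Big(\min_{s\in\mathbb R}\Re g(x+is)\Big)H\,,\label{eq:garding}\\
\big\|\big(A_x^g-g(x)H\big)[f]+2g'(x)[\mathcal Df]\big\|=O(1/n)\,.\label{eq:packet}
\end{gather}
The estimates are uniform in $x\in[0,1]$ and for $f$ in $C^2$-bounded sets.
\end{lemma}

\begin{proof}
For $v\in\mathcal K$ and $w:=H^{1/2}v$ we have
$$
\langle v|A_x^g|v\rangle=\frac1{2\pi}\int_0^{2\pi}g(x+is/\beta)\,\Big|\sum_kw_ke^{iks}\Big|^2\,ds\,.
$$
By Parseval's identity this implies \eqref{eq:garding} and the norm bound.

For \eqref{eq:packet}, let $F(u):=\sqrt u\,f(u)$, extended by zero to a smooth function on $\mathbb R$. With $u=j/n$, Taylor's formula gives
\begin{align*}
\sqrt n\,\langle j|A_x^g[f]\rangle&=2\beta n\sqrt u\,\sum_{l\in\mathbb Z}\hat g_le^{\beta lx}F(u-l/n)\\
&=2\beta j\,g(x)f(u)-2g'(x)\sqrt u\,F'(u)+O\big(\|F''\|_\infty/n\big)\,.
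\end{align*}
It remains to note that $\sqrt u\,F'=\mathcal Df$ and that there are $O(n)$ indices $j$.
\end{proof}

To obtain a generator we take two symbols $g_1,g_2$ and work on the space $\mathbb C|0\rangle\oplus\mathcal K\oplus\mathcal K$ of dimension $d=O(n)$. We write $H$ also for $0\oplus H\oplus H$, and set
$$
A_x:=0\oplus A_x^{g_1}\oplus A_x^{g_2}\,,\qquad\Pi:=|0\rangle\langle0|\,,\qquad\omega:=e^{-H}/Z\,,
$$
where $Z:=\tr(e^{-H})\to1$. Let $S$ be the unitary which fixes $|0\rangle$ and swaps the two ladders; it commutes with $H$. By \eqref{eq:garding}, the matrices
$$
B_x:=e^{-(1-x)H/2}(\Re A_1)e^{-(1-x)H/2}\,,\qquad C_x:=e^{-xH/2}(\Re A_0)e^{-xH/2}
$$
are positive semi-definite. Since $B_0=\Re(A_0e^{-H})$, we have $b:=\tr(B_0)=\tr(C_0e^{-H})$. Now define
\begin{equation}\label{eq:L}
\begin{split}
L_x(Y):={}&-\tfrac12\big((A_x+b\Pi)Y+Y(A_x+b\Pi)^\dagger\big)\\
&+\tr(C_xY)\,\Pi+\tr(\Pi Y)\,B_x+\tfrac1n(SYS-Y)
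\end{split}
\end{equation}
and $L:=L_0$. Term by term one checks that $L_x=\Gamma^{-x}\circ L\circ\Gamma^x$, so the notation is consistent. The map $L$ annihilates the trace and is of Lindblad form \cite{GKS76,Lindblad76}, and
$$
L(e^{-H})=-B_0-b\Pi+b\Pi+B_0=0\,.
$$
Thus $L$ generates a completely positive trace-preserving semigroup with fixed point $\omega$.

If both symbols satisfy $g(z)=g(1-z)$, then $L$ is reversible. Indeed, in this case $\hat g_{-l}=\hat g_le^{\beta l}$, whence $A_x^\dagger=A_{1-x}$. So $A_{1/2}$ is Hermitian and $B_{1/2}=C_{1/2}$, which makes $L_{1/2}$ self-adjoint.

\begin{proof}[Proof of Thm.~\ref{thm_opt}]
We analyze the generator \eqref{eq:L} in three steps and choose the symbols in a fourth.

\step{1}{With $\mu:=\min_{k=1,2}\min_{s\in\mathbb R}\Re g_k(\frac12+is)$ one has $\liminf_n\alpha_2\geq\mu$.}
Let $\rho>0$ be any state and $W:=\rho^{1/2}-\omega^{1/2}$. All error terms in this step are uniform in $\rho$. Both $L_{1/2}$ and its adjoint annihilate $\omega^{1/2}$, so $h_\rho(\frac12)=-\tr(WL_{1/2}(W))$. In this expression the terms of \eqref{eq:L} with the coefficients $b$ and $\frac1n$ make non-negative contributions. Moreover, $\|B_{1/2}\|_2$ and $\|C_{1/2}\|_2$ are $O(n^{3/2}e^{-\beta n})$. Hence \eqref{eq:garding} gives
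\begin{equation}\label{eq:E2}
h_\rho(\tfrac12)\geq\mu\tr(W^2H)-o(1)\,\|W\|_2^2\,.
\end{equation}

To bound the relative entropy we write it in classical terms, as in \cite{NS09}. Let $\rho=\sum_j\lambda_j|e_j\rangle\langle e_j|$, and let $\omega=\sum_k\omega_k|k\rangle\langle k|$, where $k$ now labels all $d$ basis vectors. The function $\varphi(v):=v^2\log v^2-v^2+1$ has $\varphi(1)=\varphi'(1)=0$ and $\varphi''(v)=4+4\log v$. Therefore $\varphi(v)\leq(v-1)^2(2-\log\omega_k)$ for $0<v\leq\omega_k^{-1/2}$. Since $\langle e_j|W|k\rangle=(\sqrt{\lambda_j}-\sqrt{\omega_k})\langle e_j|k\rangle$, we get
\begin{equation}\label{eq:D}
\begin{split}
D(\rho\|\omega)&=\sum_{j,k}|\langle e_j|k\rangle|^2\,\omega_k\,\varphi\Big(\sqrt{\lambda_j/\omega_k}\Big)
\leq\sum_{j,k}|\langle e_j|W|k\rangle|^2(2-\log\omega_k)\\
&=\tr(W^2H)+(2+\log Z)\|W\|_2^2\,.
\end{split}
\end{equation}

It remains to see that $\|W\|_2^2$ is negligible. We have $\tr(W\omega^{1/2})=-\frac12\|W\|_2^2$ and $\|W\|_2^2\leq2$, so $|\tr(W\omega^{1/2})|\leq\|W\|_2/\sqrt2$. As $\|\omega^{1/2}-\Pi\|_2\to0$, this implies $W_{00}^2\leq\frac34\|W\|_2^2$ for large $n$. Consequently,
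$$
\tr(W^2H)=\sum_{k,l}\frac{H_{kk}+H_{ll}}2|W_{kl}|^2\geq\beta n\big(\|W\|_2^2-W_{00}^2\big)\geq\frac{\beta n}4\|W\|_2^2\,.
$$
Together with \eqref{eq:E2} and \eqref{eq:D} this proves the claim. If $\mu>0$, then for large $n$ Theorem~\ref{thm_main} gives $\alpha_1>0$, so $L$ is primitive.

\step{2}{For $k=1,2$ there are states $\rho>0$, depending on $n$, such that}
\begin{equation}\label{eq:test}
\frac{h_\rho(x)}{D(\rho\|\omega)}\to g_k(x)\quad(0<x<1)\,,\qquad
\frac{h_\rho'(0)}{D(\rho\|\omega)}\to g_k'(0)\quad\text{if }g_k(0)=0\,.
\end{equation}
Fix $f$ with $\int f^2=1$, place the unit vector $\phi:=[f]/\|[f]\|$ in the $k$-th ladder, and let
$$
\rho:=(1-\eta)|\phi\rangle\langle\phi|+\eta\,I/d\,,\qquad\eta:=e^{-\sqrt n}\,.
$$
The energy $E:=\langle\phi|H|\phi\rangle=2\beta n\int uf^2+O(1)$ is of order $n$, and $D(\rho\|\omega)=E+O(\log n)$. For fixed $x\in(0,1)$, the distances of $\rho^x$ and $\rho^{1-x}$ from $|\phi\rangle\langle\phi|$ decay faster than any power of $n$, while the norm of $L_x$ grows at most polynomially. Using $\Pi\phi=0$, $\langle\phi|S|\phi\rangle=0$, and \eqref{eq:packet}, we find
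$$
h_\rho(x)=\Re\langle\phi|A_x|\phi\rangle+o(1)=g_k(x)E+O(1)\,.
$$

Now assume $g_k(0)=0$. Then $\|A_0\phi\|=O(1)$ by \eqref{eq:packet}, and so $\|L(\rho)\|_1=O(1)$. Since $\|\log\rho\|_\infty=O(\sqrt n)$, $H\Pi=0$, and $SHS=H$, it follows that
$$
h_\rho'(0)=-\tr(L(\rho)H)+O(\sqrt n)=\Re\langle H\phi,A_0\phi\rangle+O(\sqrt n)\,.
$$
By \eqref{eq:packet}, the inner product equals $-4\beta n\,g_k'(0)\int uf\,\mathcal Df+O(1)$. Integration by parts gives $\int uf\,\mathcal Df=-\frac12\int uf^2$. Hence $h_\rho'(0)=g_k'(0)E+O(\sqrt n)$, and \eqref{eq:test} is proved.

\step{3}{A criterion for $\|P_t\|_{p\to q}\to\infty$.}
Assume that both symbols satisfy
\begin{equation}\label{eq:star}
\Re g_k(u+is)\geq g_k(u)\qquad\text{for all }u\in[0,1],\ s\in\mathbb R\,.
\end{equation}
Let $1<p<q<\infty$ and $t>0$. For a switching time $r\in[0,t]$, let $\xi_r$ be the continuous non-decreasing path with
$$
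\xi_r(0)=x\,,\qquad\dot\xi_r=g_1(\xi_r)\ \text{ on }(0,r)\,,\qquad\dot\xi_r=g_2(\xi_r)\ \text{ on }(r,t)\,.
$$
We claim that if, for some $r$, this path has not reached $y$ by time $t$, then $\|P_t\|_{p\to q}\to\infty$ for a suitable $R$.

By continuous dependence on $r$, there are $\delta>0$ and an interval $J\subseteq[0,t]$ of positive length such that $\xi_r(t)\leq y-\delta$ for all $r\in J$. Let $a_0:=t\max_k\max_{[0,1]}|g_k'|$. Choose $R>2e^{2a_0}$ and a function $f$ with support in $(e^{a_0},2e^{a_0})$ and $\int f^2=1$. Place $[f]$ in the first ladder and let $\psi:=e^{-xH/2}[f]$.

Expand $e^{tL}$ in a Dyson series with respect to the completely positive part $Y\mapsto\tr(C_0Y)\Pi+\tr(\Pi Y)B_0+\frac1nSYS$ of $L$. Every term of the series is completely positive. Keeping only the term with a single swap, at a time in $J$, we obtain
\begin{equation}\label{eq:dyson}
e^{tL}(|\psi\rangle\langle\psi|)\geq\frac{e^{-t/n}}n\int_J|\psi_r\rangle\langle\psi_r|\,dr\,,\qquad
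\psi_r:=e^{-(t-r)A_0/2}Se^{-rA_0/2}\psi\,.
\end{equation}

Fix $r\in J$ and write $\xi=\xi_r$. Let $g$ stand for $g_1$ before time $r$ and for $g_2$ afterwards. If we identify the two ladders, then $\psi_r$ is the value at time $t$ of the solution of $\dot\psi(s)=-\frac12A_0^g\psi(s)$ with $\psi(0)=\psi$. The vector $\phi(s):=e^{\xi(s)H/2}\psi(s)$ therefore solves
\begin{equation}\label{eq:ode}
\dot\phi=-\tfrac12\big(A_\xi^g-g(\xi)H\big)\phi\,,\qquad\phi(0)=[f]\,.
\end{equation}
By \eqref{eq:garding} and \eqref{eq:star}, the Hermitian part of $A_\xi^g-g(\xi)H$ is positive semi-definite. So the propagators of \eqref{eq:ode} are contractions. We compare $\phi(s)$ with the dilated packets $[f_s]$, where
$$
f_s(u):=e^{a(s)/2}f(e^{a(s)}u)\,,\qquad a(s):=\int_0^sg'(\xi(s'))\,ds'\,.
$$
Since $|a(s)|\leq a_0$, the functions $f_s$ are supported in $(1,R)$ and bounded in $C^2$, uniformly in $r$ and $s$. They satisfy $\int f_s^2=1$ and $\partial_sf_s=g'(\xi)\mathcal Df_s$. By \eqref{eq:packet}, $[f_s]$ thus solves \eqref{eq:ode} up to an error $O(1/n)$, and Duhamel's formula gives $\|\phi(t)-[f_t]\|=O(1/n)$. In particular, $\|\phi(t)\|\to1$ uniformly in $r\in J$. As $H\geq2\beta n$ on the ladders, for large $n$
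\begin{equation}\label{eq:gain}
\|e^{yH/2}\psi_r\|^2=\|e^{(y-\xi(t))H/2}\phi(t)\|^2\geq\tfrac12e^{2\beta\delta n}\,.
\end{equation}

Finally, insert $Y:=|[f]\rangle\langle[f]|$ into \eqref{eq:norm}. We have $\|Y\|_p\to1$ and $\Gamma^x(Y)=Z^{-x}|\psi\rangle\langle\psi|$. The $q$-norm of a positive semi-definite matrix is at least its trace divided by $d$. So \eqref{eq:dyson} and \eqref{eq:gain} yield
$$
\big\|(\Gamma^{-y}\circ e^{tL}\circ\Gamma^x)(Y)\big\|_q\geq\frac{Z^{y-x}\,e^{-t/n}\,|J|}{2nd}\,e^{2\beta\delta n}\longrightarrow\infty\,.
$$

\step{4}{Choice of the symbols.}
For the general class we take
$$
g_1(z):=\frac{1-e^{-\beta z}}{1-e^{-\beta/2}}\,,\qquad g_2(z):=g_1(1-z)\,.
$$
These are symbols satisfying \eqref{eq:star}. As $\beta\to0$ they converge in $C^1[0,1]$ to $2u$ and $2(1-u)$, respectively.

For the reversible class we take
\begin{equation}\label{eq:theta}
g_1(z)=g_2(z):=\sin(\pi\theta(z))\,,\qquad\theta(z):=\frac12+\frac{\sinh(\beta(z-\frac12))}{2\sinh(\beta/2)}\,.
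\end{equation}
For $u\in[0,1]$ one has $\theta(u)\in[0,1]$ and $\Re\theta(u+is)-\frac12=(\theta(u)-\frac12)\cos(\beta s)$. Hence at $z=u+is$
$$
\Re g_1(z)=\sin(\pi\Re\theta(z))\cosh(\pi\Im\theta(z))\geq\sin(\pi\theta(u))=g_1(u)\geq0\,,
$$
so this is again a symbol satisfying \eqref{eq:star}. From $\theta(1-z)=1-\theta(z)$ we get $g_1(1-z)=g_1(z)$, and thus $L$ is reversible. As $\beta\to0$, $g_1$ converges in $C^1[0,1]$ to $\sin(\pi u)$.

In both cases $g_1(0)=0$ and $\mu=g_1(\frac12)=1$. By Steps~1 and~2, $L$ is primitive for large $n$, $\alpha_2\to1$, and
$$
\limsup_n\alpha_p\leq\frac{\min\{g_1(x),g_2(x)\}}{4x(1-x)}\quad(p>1)\,,\qquad\limsup_n\alpha_1\leq\frac{g_1'(0)}4\,.
$$
The rescaled generator $L/\alpha_2$ belongs to $\mathcal C$. Letting first $n\to\infty$ and then $\beta\to0$ proves ``$\leq$'' in \eqref{eq:opt1}, and ``$\geq$'' is \eqref{eq:main1}.

For \eqref{eq:opt2}, pick $t'$ with $t<t'<\tau(p,q)$. The solution of $\dot\xi=c(\xi)$, $\xi(0)=x$, satisfies $\xi(t')<y$. Let $r\in[0,t']$ be the time at which it passes $\frac12$, with $r:=0$ if $x\geq\frac12$ and $r:=t'$ if $\xi(t')\leq\frac12$. As $\beta\to0$, the path $\xi_r$ of Step~3 converges to $\xi$ on $[0,t']$. So for some small $\beta$, Step~3 gives $\|P_{t'}\|_{p\to q}\to\infty$ as $n\to\infty$. By \eqref{eq:main2} with equal exponents, $\|P_s\|_{p\to q}$ is non-increasing in $s$. Since $t/\alpha_2\leq t'$ for large $n$, also $\|P_{t/\alpha_2}\|_{p\to q}\to\infty$. This is the norm at time $t$ for the generator $L/\alpha_2$, which finishes the proof.
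\end{proof}

\section{Outlook}\label{sec_outlook}

We have seen that the non-reversible form of Gross's theorem survives quantization intact and needs only 2-positivity. What detailed balance adds depends on its type. The optimal universal lower bound on $\alpha_1/\alpha_2$ is $1/2$ without detailed balance and $\pi/4$ in the KMS case, while the GNS condition restores the classical bound $1$ \cite{Bardet17,BDR20}.

Our extremal generators live in high dimension and have fixed points with very small eigenvalues. We do not know the smallest dimension in which a reversible generator can have $\alpha_1<\alpha_2$. Nor do we know whether this can happen for the Gibbs samplers of \cite{CKG23}, or whether their special structure forces a constant larger than $\pi/4$.

A second question concerns the role of 2-positivity, on which Lemma~\ref{lemma_TG} depends. Does $\alpha_1\geq\alpha_2/2$ remain true for semigroups that are merely positive? Finally, Theorem~\ref{thm_main} contains no dimensional constant, and its proof uses only the modular group and $2\times2$ positivity. This suggests an extension to general von Neumann algebras, where the domains of the Dirichlet forms would have to be dealt with.

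\appendix
\section{Counterexamples to State-by-State Bounds}\label{app_a}

The sharp state-by-state constants are the subject of \cite{Wang26}, and we claim no novelty for them. We recover them from our construction so that Remark~\ref{rem_main}~(ii) can be checked within this paper. In our notation, weak regularity requires $h_\rho(x)\geq2x\,h_\rho(\frac12)$ for $x\leq\frac12$, and strong regularity requires $h_\rho(x)\geq4x(1-x)h_\rho(\frac12)$.

\begin{example}\label{ex_state}
With $\theta$ from \eqref{eq:theta} and $0<\kappa<1$, let
$$
g_1(z):=\tan\big(\tfrac\pi2\kappa\,\theta(z)\big)\,,\qquad g_2(z):=g_1(1-z)\,.
$$
Since $\theta$ maps $\Sigma$ into itself, these are symbols. On the line $\Re z=\frac12$ one has $\Re\theta=\frac12$, so $\mu>0$ and the generator \eqref{eq:L} is primitive for large $n$. By \eqref{eq:test} there are states with
$$
\frac{h_\rho(x)}{h_\rho(\frac12)}\to\frac{g_k(x)}{g_k(\frac12)}\quad(k=1,2)\,,\qquad
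\frac{h_\rho'(0)}{4h_\rho(\frac12)}\to\frac{g_1'(0)}{4g_1(\frac12)}\,.
$$
As $\beta\to0$ and $\kappa\to1$, these limits tend to $\tan(\frac\pi2x)$, $\tan(\frac\pi2(1-x))$, and $\pi/8$. Hence an inequality $h_\rho(x)\geq c(x)h_\rho(\frac12)$ valid for all primitive Lindblad generators forces
$$
c(x)\leq\tan\big(\tfrac\pi2\min\{x,1-x\}\big)\,,
$$
which is smaller than $2\min\{x,1-x\}$ on $(0,1)\setminus\{\frac12\}$. This value equals $(1-|\zeta|)/(1+|\zeta|)$, so it is admissible by \eqref{eq:pos} and Harnack's inequality. In particular, $h_\rho$ itself need not be concave, and the infimum over rotations in the definition of $m_\rho$ cannot be omitted.
\end{example}

\begin{example}
For the reversible generators obtained from \eqref{eq:theta}, the states in \eqref{eq:test} satisfy $h_\rho(x)/h_\rho(\frac12)\to\sin(\pi\theta(x))$. Letting $\beta\to0$ shows that \eqref{eq:harnack} is sharp, so strong regularity fails. The difference between the two examples is that here $\Re g_1$ attains its minimum over the line $\Re z=\frac12$ at the real point. This makes the test states asymptotically extremal for the log-Sobolev inequality, and so the loss is passed on to the constants $\alpha_p$. In Example~\ref{ex_state} the loss is not passed on, as Theorem~\ref{thm_main} shows.
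\end{example}

\end{document}
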